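# The Limits of Automatic Inference for Value-Added Regressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inference in a regression on estimated value-added is automatic if the usual OLS confidence interval is valid without adjustment. Xie (2025) proves that heteroskedastic empirical Bayes shrinkage has this property when each of $n$ units has $J$ measurements, $J$ is at least of order $\sqrt n$, and the noise is independent of value-added. We show that, for a nonzero slope and $J\to\infty$, the necessary and sufficient condition is $J/n^{1/6}\to\infty$. A leave-one-out recalibration of the estimator removes the rate condition: inference is automatic, and equivalent to regressing on true value-added, however slowly $J$ grows and even if the noise distribution depends on value-added. For fixed $J$ the answer is negative. In the normal model, no estimator that asymptotically attains the Bayes risk yields OLS intervals that are valid for all outcomes and have length $O(n^{-1/2})$. Any positive tolerance for excess risk removes this obstruction.

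*Key words:* empirical Bayes, shrinkage estimators, value-added, generated regressors.

*JEL classification codes:* C12, C13.

## 1 Introduction

Value-added studies often proceed in two steps. The researcher shrinks noisy unit averages toward a common mean, and then regresses an outcome on the shrunken values as though they were data (e.g., Kane and Staiger, 2008; Chetty, Friedman and Rockoff, 2014). Xie (2025) justifies this practice for shrinkage weights that use each unit's own sample variance. The downstream estimator is then asymptotically equivalent to regression on true value-added, and its Eicker–Huber–White standard error is consistent.

That theorem has two main restrictions. The numbers of measurements $J_i$ must satisfy $\sqrt n\,\mathbb E[J_i^{-1}]\to\kappa<\infty$ and $\sqrt n\,\mathbb E[J_i^{-2}]\to0$. The precision of the measurements must also be independent of value-added. This paper determines how far these restrictions can be relaxed.

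We first study the estimator unchanged. Its bias turns out to be of order $\mathbb E[J_i^{-3}]$. In Xie's model, with weaker moment conditions, both rate conditions can therefore be replaced by
$$\sqrt n\,\mathbb E[J_i^{-3}]\to0 .$$
When the slope is nonzero and $J_i$ diverges, this condition is also necessary. With a common $J$, the threshold moves from $n^{1/2}$ to $n^{1/6}$, and we compute the bias at the threshold.

We then modify the first step, keeping individual weights but calibrating them against held-out measurements. The resulting regressor gives efficient automatic inference whenever $J_i\to\infty$ in probability. The noise distribution and $J_i$ may depend arbitrarily on value-added, provided the regression line is the same at every level of precision. When $J_i$ is bounded, the slope estimator remains asymptotically normal and correctly centered, and we give a valid standard error for it.

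Finally, we ask whether some better first step could make inference automatic for fixed $J$. We prove that no asymptotically optimal first step can do so with intervals of the usual length. The result covers all measurable rules. It is sharp, in that an explicit rule achieves automatic inference with arbitrarily small excess risk.

**Related Literature.** The closest paper is Xie (2025), whose model and estimator we adopt. It lists dependence between value-added and noise variance as work in progress. Chen, Gu and Kwon (2025) treat noise variances as known, show that regression on shrinkage estimates can be inconsistent under such dependence, and recommend the classical errors-in-variables correction (Fuller, 1987). That correction amounts to shrinkage with a common weight (Whittemore, 1989) and is consistent without growth in $J_i$. Theorems 3.1 and 3.3 below concern individual weights estimated from the measurements themselves. Evdokimov and Zeleneev (2023) and Huang (2026) cover nonlinear models by modifying the downstream moment conditions, whereas we leave the downstream regression as it is.

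Using a held-out replicate as a proxy for the latent effect goes back to Krutchkoff (1967) and is developed by Ignatiadis, Saha, Sun and Muralidharan (2023). Our calibration combines this idea with leave-one-out instruments (Angrist, Imbens and Krueger, 1999; Devereux, 2007).

Pagan (1984) and Deeb (2021) show that conventional standard errors are incorrect for particular generated regressors. Our impossibility theorem concerns every asymptotically optimal one. Its proof borrows two devices from efficiency theory, the almost-everywhere argument of Bahadur (1964) and averaging over local alternatives (see van der Vaart, 1998, Chapter 8).

**Outline.** Section 2 sets up the model. Section 3 states the results, and Section 4 concludes. The appendices contain all proofs.

## 2 Setup

For units $i=1,\dots,n$, we observe an outcome and $J_i$ measurements of the latent value-added $\theta_i$:
$$Y_i=\alpha+\beta\theta_i+u_i,\qquad X_{i,j}=\theta_i+\epsilon_{i,j},\quad j=1,\dots,J_i .$$
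The noise of unit $i$ has an unknown distribution $F_i$ with variance $\sigma_i^2$. Let $\mu=\mathbb E[\theta_i]$ and $V=\operatorname{Var}(\theta_i)$.

We write $\mathbb E_n$, $\operatorname{Var}_n$ and $\operatorname{Cov}_n$ for sample moments across units, and $\|a\|_p=(\mathbb E_n|a_i|^p)^{1/p}$. Let $\bar X_i$ and $\hat\sigma_i^2$ be the mean and unbiased sample variance of unit $i$'s measurements. Put $\hat s_i=\hat\sigma_i^2/J_i$ and $\bar X=\mathbb E_n[\bar X_i]$.

Given estimates $\hat\theta_i$, let $\hat\beta$ and $\hat u_i$ be the slope and residuals from the OLS regression of $Y_i$ on $(1,\hat\theta_i)$. The conventional variance estimator and confidence interval are
$$\hat\Omega=\frac{\mathbb E_n[(\hat\theta_i-\mathbb E_n\hat\theta)^2\hat u_i^2]}{\operatorname{Var}_n(\hat\theta)^2},\qquad \mathrm{CI}=\Big[\hat\beta\pm z_{1-\tau/2}\sqrt{\hat\Omega/n}\Big],\quad \tau\in(0,1).$$
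The infeasible regression on $\theta_i$ has slope $\hat\beta_{\rm OR}$, with asymptotic variance $\Omega=\mathbb E[u_i^2(\theta_i-\mu)^2]/V^2$. We say that $\hat\theta$ gives *efficient automatic inference* if
$$\sqrt n(\hat\beta-\hat\beta_{\rm OR})\to_p0\quad\text{and}\quad\hat\Omega\to_p\Omega .$$
In that case $\sqrt n(\hat\beta-\beta)\to_dN(0,\Omega)$ and $\Pr(\beta\in\mathrm{CI})\to1-\tau$.

## 3 Shrinkage Estimators as Regressors

We maintain the following conditions.

**Assumption 3.1.**

1. For each $n$, the vectors $(\theta_i,u_i,F_i,J_i)$ are i.i.d., with $J_i\ge3$. The law of $(\theta_i,u_i,F_i)$ does not depend on $n$. The conditional law of $J_i$ may depend on $n$.
2. Given these vectors, the $\epsilon_{i,j}$ are independent, with law $F_i$ and mean zero.
3. $\mathbb E[\theta_i^4+u_i^4+\sigma_i^4]<\infty$, $V>0$ and $\Omega>0$.
4. $\mathbb E[u_i\mid F_i,J_i]=\mathbb E[u_i\theta_i\mid F_i,J_i]=0$.

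Item 4 says that the linear projection of $Y_i$ on $\theta_i$ does not vary with precision. It permits any dependence between $\theta_i$ and $(F_i,J_i)$. If $(F_i,J_i)$ is independent of $(\theta_i,u_i)$, it reduces to $\mathbb E[u_i]=\mathbb E[u_i\theta_i]=0$. Chen, Gu and Kwon (2025) explain why individual weights require an exogeneity condition of this kind.

### 3.1 Heteroskedastic Individual-Weight Shrinkage (HE)

The estimator studied by Xie (2025) is
$$\hat\theta_{i,\rm HE}=\bar X+w_i(\bar X_i-\bar X),\qquad w_i=\frac{\hat V}{\hat V+\hat s_i},\qquad \hat V=\operatorname{Var}_n(\bar X_i)-\frac{n-1}{n}\mathbb E_n[\hat s_i].$$
The event $\hat V\le0$ has vanishing probability, and estimators may be defined arbitrarily on it. Let
$$a_n=\mathbb E\Big[\frac{\sigma_i^4}{J_i^2(J_i-1)}\Big],\qquad r_n=\mathbb E\Big[\frac{\sigma_i^6}{J_i^4}\Big].$$

**Assumption 3.2.**

1. $(F_i,J_i)$ is independent of $(\theta_i,u_i)$.
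2. $\mathbb E[|\epsilon_{i,1}|^3\mid F_i]\le K\sigma_i^3$ for a constant $K$.
3. $r_n=O(a_n)+o(n^{-1/2})$.

Item 3 holds if $\sigma_i^2/J_i$ is uniformly bounded. It also holds if $J_i$ is independent of $F_i$ and $\mathbb E[\sigma_i^6]<\infty$.

We read Xie's assumptions as they are used in that paper's proofs, with joint independence and conditionally i.i.d. noise. Apart from the nondegeneracy condition $\Omega>0$, they then imply Assumptions 3.1 and 3.2, together with $\sqrt n\,a_n\to0$. This includes the version with correlated $J_i$ and $\sigma_i^2$, where Cauchy–Schwarz gives $a_n+r_n=O(n^{-3/4})$.

The first lemma reduces the bias to a single covariance. Define
$$c_i=\frac{V}{V+\hat s_i},\qquad B_n=\operatorname{Cov}(c_i\epsilon_{i,1},\,c_i\epsilon_{i,2}).$$

**Lemma 3.1.** *Suppose Assumptions 3.1 and 3.2.1 hold and $\mathbb E[J_i^{-1}]\to0$. Then $\hat\Omega_{\rm HE}\to_p\Omega$ and*
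$$\hat\beta_{\rm HE}-\hat\beta_{\rm OR}=-\frac{\beta B_n}{V}\{1+o_p(1)\}+o_p(n^{-1/2}).$$

The two errors in $B_n$ are uncorrelated, and they interact only through the estimated weight. The next lemma measures this interaction.

**Lemma 3.2.** *Suppose Assumptions 3.1 and 3.2.2 hold and $\mathbb E[J_i^{-1}]\to0$. Then*
$$B_n=\frac{4a_n}{V}+O\big(\sqrt{a_nr_n}+r_n\big)+o(a_n).$$
*Along any subsequence on which $r_n=O(a_n)$, there is a constant $c_0>0$ such that $B_n\ge c_0a_n$ for all large $n$.*

The lower bound matters when a few small units dominate $a_n$. The remainder in the expansion can then be as large as its leading term.

**Theorem 3.1.** *Suppose Assumptions 3.1 and 3.2 hold and $\mathbb E[J_i^{-1}]\to0$.*

*(a) If $\sqrt n\,a_n\to0$ or $\beta=0$, then HE gives efficient automatic inference.*

*(b) If $\beta\ne0$ and $\sqrt n\,a_n\not\to0$, then $\liminf_n\Pr(\beta\in\mathrm{CI}_{\rm HE})<1-\tau$. If moreover $\sqrt n\,a_n\to\infty$, coverage tends to zero.*

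*(c) If $\sqrt n\,a_n\to\kappa_3<\infty$ and $\sqrt n\,r_n\to0$, then*
$$\sqrt n(\hat\beta_{\rm HE}-\beta)\to_dN\Big(-\frac{4\beta\kappa_3}{V^2},\ \Omega\Big).$$

When $J_i$ is independent of $F_i$ and the noise is not identically zero, $a_n$ has the order of $\mathbb E[J_i^{-3}]$. For $\beta\neq0$ the exact condition is then $\sqrt n\,\mathbb E[J_i^{-3}]\to0$. In this case the theorem needs six moments of $\sigma_i$ and four of $\theta_i$, compared with sixteen and eight for Xie's inference result.

**Remark 3.1.** For symmetric noise, the proofs also cover a common, fixed $J$. Under Assumptions 3.1 and 3.2, with $\beta\ne0$ and $\mathbb E[\sigma_i^2]>0$, HE is then inconsistent. See the end of the proof of Theorem 3.1.

The small bias of HE depends on Assumption 3.2.1. Without it, HE can already fail when $J$ is of order $\sqrt n$.

**Proposition 3.2.** *Suppose Assumptions 3.1 and 3.2.2 hold, $J_i=J$ for all $i$, and $\sqrt n/J\to\kappa<\infty$. Then*
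$$\sqrt n(\hat\beta_{\rm HE}-\beta)\to_dN\Big(\frac{\kappa\beta\operatorname{Cov}(\sigma_i^2,(\theta_i-\mu)^2)}{V^2},\ \Omega\Big).$$

### 3.2 Leave-One-Out Calibrated Shrinkage (LO)

We now remove both sources of bias. Let $\bar X_{i,-j}$ and $\hat\sigma^2_{i,-j}$ be the mean and unbiased sample variance of unit $i$ without measurement $j$. Define
$$w_{i,j}=\frac{\hat V}{\hat V+\hat\sigma_{i,-j}^2/J_i},\qquad Z_{i,j}=w_{i,j}(\bar X_{i,-j}-\bar X),\qquad Z_i=\frac1{J_i}\sum_jZ_{i,j},$$
and let $\bar Z=\mathbb E_n[Z_i]$. Pairing each $Z_{i,j}$ with the omitted measurement estimates the covariance of $Z_i$ with $\theta_i$:
$$\hat D=\mathbb E_n\Big[\frac1{J_i}\sum_j(Z_{i,j}-\bar Z)(X_{i,j}-\bar X)\Big].$$
The LO estimator is the estimated best linear predictor of $\theta_i$ given $Z_i$,
$$\hat\theta_{i,\rm LO}=\bar X+\frac{\hat D}{\operatorname{Var}_n(Z_i)}(Z_i-\bar Z).$$
It uses no outcomes and has no tuning parameter.

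To cover bounded $J_i$, let $Z^0_{i,j}$ and $Z_i^0$ be the versions of $Z_{i,j}$ and $Z_i$ with $(V,\mu)$ in place of $(\hat V,\bar X)$. Put $D_n=\operatorname{Cov}(Z_i^0,\theta_i)$ and
$$\psi_i=\frac1{J_i}\sum_j(Z^0_{i,j}-\mathbb E Z_i^0)(u_i-\beta\epsilon_{i,j}),$$
$$\hat\psi_i=\frac1{J_i}\sum_j(Z_{i,j}-\bar Z)\{Y_i-\mathbb E_nY-\hat\beta_{\rm LO}(X_{i,j}-\bar X)\}.$$

**Theorem 3.3.** *Suppose Assumption 3.1 holds.*

*(a) If $\mathbb E[J_i^{-1}]\to0$, then LO gives efficient automatic inference.*

*(b) With no growth condition on $J_i$, if $\liminf_n|D_n|>0$ and $\liminf_n\mathbb E[\psi_i^2]>0$, then*
$$\frac{\sqrt n(\hat\beta_{\rm LO}-\beta)}{\sqrt{\mathbb E_n[\hat\psi_i^2]/\hat D^2}}\to_dN(0,1).$$

No part of Assumption 3.2 is needed. The conditions in (b) rule out an uninformative regressor and a degenerate limit. The first of them is automatic under Assumption 3.2.1, since Jensen's inequality then gives $D_n\ge V^2/(V+\mathbb E[\sigma_i^2]/3)$.

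The standard error in (b) is the unit-clustered one from a regression of $Y_i$ on $X_{i,j}$, with instrument $Z_{i,j}$ and weights $1/J_i$.

**Remark 3.2.** Before its common rescaling, LO changes HE's individual adjustments very little. If $\hat V>0$, then
$$|Z_i-(\hat\theta_{i,\rm HE}-\bar X)|\le\frac{2(1-w_i)}{J_i-2}\max_j|\bar X_{i,-j}-\bar X| .$$
The left side equals $|J_i^{-1}\sum_j(w_{i,j}-w_i)(\bar X_{i,-j}-\bar X)|$, which is zero if $\hat\sigma_i=0$. Otherwise $|w_{i,j}-w_i|\le(1-w_i)|\hat\sigma_{i,-j}^2/\hat\sigma_i^2-1|$. These variance ratios average to one and are at most $1+1/(J_i-2)$, which gives the bound.

### 3.3 A Fixed Number of Measurements

Theorem 3.3(b) changes the standard error. We now ask whether a different first step could avoid this.

Consider the *normal model*, in which $J_i=J$ is fixed, $F_i=N(0,\sigma^2)$ with $\sigma>0$, and $\theta_i\sim N(0,V)$. The posterior mean of $\theta_i$ is $w\bar X_i$, where $w=V/(V+\sigma^2/J)$.

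A *rule* is any sequence of measurable maps from the measurements of all units to $(\hat\theta_1,\dots,\hat\theta_n)$. It may use $\sigma^2$, but not $V$ or the outcomes. A *polynomial outcome* has the form
$$Y_i=\beta\theta_i+p(\theta_i)+\nu_i,$$
where $p$ is a polynomial with $\mathbb E[p(\theta_i)]=\mathbb E[\theta_ip(\theta_i)]=0$, and the $\nu_i$ are standard normal and independent of everything else. These models satisfy Assumptions 3.1 and 3.2.

**Theorem 3.4.** *Fix $\tau\in(0,1)$ and a nonempty open interval $I\subset(0,\infty)$. In the normal model, no rule has all three of the following properties at every $V\in I$.*

1. *Optimality: $\mathbb E_n[(\hat\theta_i-w\bar X_i)^2]\to_p0$.*
2. *Root-$n$ length: for the outcome $Y_i=\theta_i+\nu_i$, there is a constant $M_V$ with $\Pr(\hat\Omega\le M_V)\to1$.*
3. *Coverage: $\liminf_n\Pr(\beta\in\mathrm{CI})\ge1-\tau$ for every polynomial outcome.*

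Property 1 holds whenever the rule's mean squared error converges to the Bayes risk. Property 2 holds whenever $\hat\Omega$ converges in probability to a constant. Property 3 asks only for pointwise coverage and allows conservative intervals.

The obstacle is the error in learning $V$. It moves all regressors together, so the residuals do not reveal it. A rule can try to compensate with a few extreme regressors, which inflate $\hat\Omega$ by a multiple of $\beta^2$. The proof constructs outcomes for which the missing variance is of first order in $\beta$.

Property 1 cannot be replaced by any fixed positive tolerance.

**Proposition 3.5.** *For each $\pi\in(0,1)$ there is a rule with the following properties. Suppose Assumption 3.1 holds, the law of $(\theta_i,u_i,F_i,J_i)$ does not depend on $n$, and $\mathbb E[\epsilon_{i,1}^4]<\infty$. Then, for some $\Omega_\pi\in(0,\infty)$,*
$$\sqrt n(\hat\beta-\beta)\to_dN(0,\Omega_\pi)\quad\text{and}\quad\hat\Omega\to_p\Omega_\pi .$$
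*In the normal model, $\mathbb E_n[(\hat\theta_i-w\bar X_i)^2]\to_p\pi wV$.*

This rule reserves a fraction $\pi$ of the units for estimating the weight, and encodes the missing variance in two regressor values. Its purpose is to show that Theorem 3.4 is sharp. For applications with small $J_i$, we would use Theorem 3.3(b).

## 4 Conclusion

With a common and growing number of measurements, HE supports automatic inference on a nonzero slope exactly when $J/n^{1/6}\to\infty$. Leave-one-out calibration extends this to every rate of growth and allows precision to depend on value-added. For fixed $J$, asymptotically optimal estimation of value-added is incompatible with valid conventional intervals of the usual length. These results are asymptotic, and we have not compared the procedures in finite samples.

## Appendix A: Proofs of Main Results

We set $\mu=0$, which is harmless because the estimators we construct are translation equivariant. We often drop the unit index, so that $\bar\epsilon$ is the mean noise of one unit. The letter $C$ denotes constants that do not depend on $n$. Define
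$$U=\bar\epsilon^2-\hat s=\frac{1}{J(J-1)}\sum_{j\ne k}\epsilon_j\epsilon_k,\qquad W=1+|\theta|+|u|,$$
$$\rho=\min(1,\hat s),\qquad \Gamma=\rho W^2+W|\bar\epsilon|+|U| .$$
A subscript $-j$ indicates the same quantity computed from the $J-1$ measurements other than $j$. Lemmas B.1 and B.2 are proved in the Supplemental Appendix.

### A.1 Proofs for HE

**Proof of Lemma 3.1.** For $\eta=(v,m)\in[V/2,2V]\times[-1,1]$, let
$$w=\frac v{v+\hat s},\qquad g=w(\theta-m+\bar\epsilon),\qquad e=(1-w)(\theta-m)-w\bar\epsilon .$$
At $\hat\eta=(\hat V,\bar X)$, we have $g=\hat\theta_{\rm HE}-\bar X$ and $e=\theta-\hat\theta_{\rm HE}$. Since $\bar\epsilon^2=U+\hat s$ and $w\hat s=v(1-w)$,
$$ge=w(1-w)\{(\theta-m)^2-v\}+w(1-2w)(\theta-m)\bar\epsilon-w^2U. \tag{A.1}$$

We have $1-w\le C\rho$ and $\partial_vw=w(1-w)/v$. Hence each $\phi\in\{e,eu,ge\}$ satisfies $|\phi|+|\nabla_\eta\phi|\le C\Gamma$ on the parameter set. Put $\eta_0=(V,0)$ and $\gamma_n=(\mathbb E\Gamma^2)^{1/2}$. Chebyshev's inequality, the mean value theorem and Lemma B.1(i) give
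$$\mathbb E_n[\phi(\hat\eta)]=\mathbb E[\phi(\eta_0)]+O_p(\gamma_nn^{-1/2}).$$

At $\hat\eta$ we have $\mathbb E_ng=-\mathbb E_n\bar\epsilon-\mathbb E_ne$, and so
$$\operatorname{Var}_n(\hat\theta_{\rm HE})(\hat\beta_{\rm HE}-\beta)=\operatorname{Cov}_n(\theta,u)-\operatorname{Cov}_n(e,u)+\beta\{\mathbb E_n[ge]+(\mathbb E_ne)^2+\mathbb E_ne\,\mathbb E_n\bar\epsilon\}.$$
Here $\mathbb E_ne=O_p(\gamma_n)$, while $\mathbb E_nu$, $\mathbb E_n\theta$ and $\mathbb E_n\bar\epsilon$ are $O_p(n^{-1/2})$. The mean of $e(\eta_0)$ given $(\theta,u,F,J)$ is affine in $\theta$, with coefficients depending only on $(F,J)$. Thus $\mathbb E[e(\eta_0)u]=0$ by Assumption 3.1.4. Using only Assumption 3.1, we have shown that
$$\operatorname{Var}_n(\hat\theta_{\rm HE})(\hat\beta_{\rm HE}-\beta)=\mathbb E_n[\theta u]+\beta\{\mathbb E[ge]+(\mathbb Ee)^2\}+O_p(\gamma_nn^{-1/2}+n^{-1}), \tag{A.2}$$
where the expectations are evaluated at $\eta_0$.

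Under Assumption 3.2.1, the first two terms of (A.1) have mean zero at $\eta_0$. Exchangeability then gives $\mathbb E[ge]=-\mathbb E[c^2\epsilon_1\epsilon_2]$ and $\mathbb Ee=-\mathbb E[c\epsilon_1]$. The expression in braces in (A.2) therefore equals $-B_n$.

If $\mathbb E[J^{-1}]\to0$, then $\gamma_n\to0$ by Lemma B.1(ii). Also, $w^2\bar\epsilon^2\le|U|+C\rho$ implies
$$e^2\le C\Gamma. \tag{A.3}$$
Hence $\|\hat\theta_{\rm HE}-\theta\|_4\to_p0$. By Lemma B.1(iii), $\operatorname{Var}_n(\hat\theta_{\rm HE})\to_pV$ and $\hat\Omega_{\rm HE}\to_p\Omega$. Since $\hat\beta_{\rm OR}-\beta=\mathbb E_n[\theta u]/V+o_p(n^{-1/2})$, the lemma follows from (A.2). ∎

**Proof of Lemma 3.2.** Let $b_n(t)=\mathbb E[\exp(-t\hat s)\epsilon_1\epsilon_2]$. The identity $c^2=V^2\int_0^\infty t\exp\{-t(V+\hat s)\}\,dt$ gives
$$\mathbb E[c^2\epsilon_1\epsilon_2]=V^2\int_0^\infty t\exp(-Vt)\,b_n(t)\,dt .$$
By Lemma B.2(iii), this equals $4a_n/V+O(\sqrt{a_nr_n}+r_n)$.

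If $r_n\le Ma_n$, the same lemma gives $b_n(t)\ge ta_n$ on an interval $[0,t_0]$, where $t_0>0$ does not depend on $n$. Since $b_n\ge0$ everywhere by Lemma B.2(ii),
$$\mathbb E[c^2\epsilon_1\epsilon_2]\ge a_nV^2\int_0^{t_0}t^2\exp(-Vt)\,dt. \tag{A.4}$$

Finally, Lemma B.2(i) and Cauchy–Schwarz give
$$(\mathbb E[c\epsilon_1])^2\le C(\mathbb E[\sigma^3/J^2])^2\le Ca_n\mathbb E[\sigma^2/J]=o(a_n).$$
Subtracting this term proves both claims. ∎

**Proof of Theorem 3.1.** If $\sqrt n\,a_n\to0$, then Assumption 3.2.3 gives $\sqrt n\,r_n\to0$, and so $\sqrt nB_n\to0$ by Lemma 3.2. Under the conditions of (c), that lemma gives $\sqrt nB_n\to4\kappa_3/V$. Parts (a) and (c) now follow from Lemma 3.1.

For (b), take a subsequence on which $\sqrt n\,a_n$ is bounded away from zero. Along it, $r_n=O(a_n)$. By Lemma 3.2, $\sqrt nB_n\to b\in(0,\infty]$ along a further subsequence.

If $b<\infty$, the $t$-statistic converges there to $N(-\beta b/(V\sqrt\Omega),1)$, so limiting coverage is below $1-\tau$. If $b=\infty$, the statistic diverges and coverage tends to zero. When $\sqrt n\,a_n\to\infty$, the latter case holds along the whole sequence.

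For Remark 3.1, symmetry gives $\mathbb E[c\epsilon_1]=0$. For fixed $J$, (A.4) then shows that $B_n$ is a positive constant. Since $\operatorname{Var}_n(\hat\theta_{\rm HE})=O_p(1)$, (A.2) rules out consistency. ∎

**Proof of Proposition 3.2.** Both (A.2) and (A.3) hold without Assumption 3.2.1. It therefore suffices to show that
$$J\{\mathbb E[ge]+(\mathbb Ee)^2\}\to\mathbb E[\sigma^2(\theta^2-V)]/V .$$
We take the terms of (A.1) in order.

First, $Jc(1-c)=c^2\hat\sigma^2/V$. Given $F$, the variable $c^2\hat\sigma^2$ converges in probability to $\sigma^2$ and has mean at most $\sigma^2$. Its conditional mean thus converges to $\sigma^2$ by Fatou's lemma. By dominated convergence, the first term supplies the stated limit.

The second term has mean $O(\mathbb E[|\theta|\sigma^3]/J^2)$ by Lemma B.2(i). For the third,
$$|\mathbb E[c^2U]|=|\mathbb E[(1-c^2)U]|\le C(\mathbb E\rho^2\,\mathbb EU^2)^{1/2}=o(1/J).$$
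Lastly, $|\mathbb Ee|\le\mathbb E[|\theta|\sigma^2]/(VJ)+C\mathbb E[\sigma^3]/J^2=O(1/J)$. ∎

### A.2 Proofs for LO

**Proof of Theorem 3.3.** For $\eta=(v,m,z)$, let $w_j=v/(v+\hat\sigma_{-j}^2/J)$ and
$$Z_j(\eta)=w_j(\theta-m+\bar\epsilon_{-j})-z,\qquad Z(\eta)=\frac1J\sum_jZ_j(\eta),\qquad Q(\eta)=\frac1J\sum_jZ_j(\eta)\epsilon_j .$$
Put $\hat\eta=(\hat V,\bar X,\bar Z)$ and $\eta_n=(V,0,z_n)$, where $z_n=\mathbb EZ_i^0$ is bounded in $n$. Then $\psi=Z(\eta_n)u-\beta Q(\eta_n)$. We work on a compact box, with $v\ge V/2$, that contains a ball of fixed radius around every $\eta_n$.

*Step 1: An envelope.* The functions $Z$, $Z\theta$, $Zu$ and $Q$, and their first two derivatives, are bounded by $C\Lambda$, where
$$\Lambda=\frac1J\sum_j(W+|\bar\epsilon_{-j}|)(W+|\epsilon_j|).$$
Extend the noise to an infinite conditionally i.i.d. sequence, and let $\epsilon^*=\sup_{k\ge1}|k^{-1}\sum_{j=2}^{k+1}\epsilon_j|$. Sample means form a reverse martingale, so Doob's inequality gives $\mathbb E[(\epsilon^*)^2\mid\theta,u,F]\le4\sigma^2$.

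Since $\epsilon^*$ and $\epsilon_1$ are conditionally independent, $\Lambda^*=(W+\epsilon^*)(W+|\epsilon_1|)$ is square integrable. Its law does not depend on $n$. Jensen's inequality and exchangeability give $\mathbb E(\Lambda^2-M)_+\le\mathbb E((\Lambda^*)^2-M)_+$ for every $M$. Thus $\Lambda^2$ is uniformly integrable in $n$.

*Step 2: Linearization.* Since $\mathbb EZ(\eta_n)=0$, Step 1 and Lemma B.1(i) give $\bar Z-z_n=O_p(n^{-1/2})$. Hence $\hat\eta-\eta_n=O_p(n^{-1/2})$.

For every $\eta$ we have $\mathbb EQ(\eta)=0$, because $Z_j(\eta)$ does not involve $\epsilon_j$. We also have $\mathbb E[Z(\eta)u]=0$ by Assumption 3.1.4, because the conditional mean of $Z(\eta)$ is affine in $\theta$, with coefficients depending only on $(F,J)$. Differentiating under the expectation shows that the gradients of $Q$ and $Zu$ have mean zero as well. Their sample means at $\eta_n$ are therefore $O_p(n^{-1/2})$. A second-order expansion yields
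$$\mathbb E_n[\phi(\hat\eta)]=\mathbb E_n[\phi(\eta_n)]+O_p(n^{-1}),\qquad\phi\in\{Q,Zu\}.$$

Since $\mathbb E_nZ(\hat\eta)=0$, we have $\hat D=\mathbb E_n[Z(\hat\eta)\theta]+\mathbb E_nQ(\hat\eta)$ and $\hat\beta_{\rm LO}=\mathbb E_n[Z(\hat\eta)Y]/\hat D$. It follows that
$$\hat D=D_n+o_p(1),\qquad \hat D(\hat\beta_{\rm LO}-\beta)=\mathbb E_n\psi+O_p(n^{-1}). \tag{A.5}$$

*Step 3: Part (b).* Uniform integrability of $\psi^2$ gives the Lindeberg condition and $\mathbb E_n\psi^2-\mathbb E\psi^2\to_p0$. By (A.5), $\hat\beta_{\rm LO}\to_p\beta$. The residual inside $\hat\psi$ equals
$$u-\beta\epsilon_j+(\alpha+\beta\bar X-\mathbb E_nY)-(\hat\beta_{\rm LO}-\beta)(\theta+\epsilon_j-\bar X).$$
Hence $|\hat\psi_i-\psi_i|\le o_p(1)\Lambda_i$, with the same $o_p(1)$ factor for all $i$. Thus $\mathbb E_n\hat\psi^2-\mathbb E\psi^2\to_p0$, and (b) follows from (A.5).

*Step 4: Part (a).* Let $e_j=(1-w_j)(\theta-m)-w_j\bar\epsilon_{-j}$, so that $Z_j(\eta)=\theta-m-z-e_j$. We have $w_j\hat s_{-j}\le\tfrac32v(1-w_j)\le C\rho_{-j}$. As in (A.3), it follows that $e_j^2\le C\Gamma_{-j}$. By Lemma B.1(ii), $\mathbb E[\sup_\eta e_1^4]\to0$.

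In particular, $z_n=-\mathbb Ee_1(\eta_n)\to0$, $\mathbb E[(Z_1(\eta_n)-\theta)^4]\to0$ and $D_n\to V$. Jensen's inequality, conditional independence of $Z_1$ and $\epsilon_1$, and Cauchy–Schwarz give
$$\mathbb E[(\psi-\theta u+\beta\theta\bar\epsilon)^2]\le\mathbb E[(Z_1(\eta_n)-\theta)^2(u^2+\beta^2\sigma^2)]\to0 .$$
Also $\mathbb E[\theta^2\bar\epsilon^2]\le\mathbb E\Gamma^2\to0$. So $\psi-\theta u$ has mean zero and vanishing variance, and (A.5) yields $\sqrt n(\hat\beta_{\rm LO}-\hat\beta_{\rm OR})\to_p0$.

Jensen's inequality also gives $\|Z(\hat\eta)-\theta\|_4\to_p0$. Therefore $\hat D/\operatorname{Var}_n(Z_i)\to_p1$ and $\|\hat\theta_{\rm LO}-\theta\|_4\to_p0$. Lemma B.1(iii) shows that $\hat\Omega_{\rm LO}\to_p\Omega$. ∎

### A.3 Proofs for a Fixed Number of Measurements

**Proof of Theorem 3.4.** Suppose a rule has all three properties. Let $s=\sigma^2/J$, and index the model by $\vartheta=\log(V+s)$, so that $\bar X_i\sim N(0,e^\vartheta)$. Write $X$ for the collection of all measurements.

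*Step 1: A countable family of outcomes.* Let $H_l$ be the Hermite polynomials for the standard normal law. Take a rational $\beta$ and a finite sum $q=\sum_{l\ge2}q_lH_l$ with rational coefficients. At each $\vartheta$, consider the polynomial outcome with
$$p(\theta)=\sum_{l\ge2}q_lw^{-l/2}H_l(\theta/\sqrt V).$$
The correlation of $\theta_i$ and $\bar X_i$ is $\sqrt w$. By Mehler's identity, $\mathbb E[H_l(\theta_i/\sqrt V)\mid X]=w^{l/2}H_l(e^{-\vartheta/2}\bar X_i)$. Thus
$$\mathbb E[Y_i\mid X]=m_\vartheta(\bar X_i):=\beta(1-se^{-\vartheta})\bar X_i+q(e^{-\vartheta/2}\bar X_i).$$

Let $f_n(\vartheta)$ be the coverage probability for this outcome. Fix a bounded open interval $I'$ of values of $\vartheta$ with $V\in I$, and let $d_n=(1-\tau-f_n)_+\mathbf 1_{I'}$. Property 3 and dominated convergence give $\int d_n\to0$. For every positive integer $A$, Fubini's theorem then gives
$$\int\!\!\int_{-A}^Ad_n(\vartheta+h/\sqrt n)\,dh\,d\vartheta\to0 .$$
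By Fatou's lemma, the inner integral has limit inferior zero for almost every $\vartheta$. There are countably many triples $(\beta,q,A)$, so some $\vartheta_0\in I'$ satisfies
$$\limsup_n\frac1{2A}\int_{-A}^Af_n(\vartheta_0+h/\sqrt n)\,dh\ge1-\tau\qquad\text{for all }(\beta,q,A). \tag{A.6}$$

From now on, $T=e^{\vartheta_0}$, $w=1-s/T$ and $\varsigma=w\sqrt T$. Let $P_{n,h}$ and $\mathbb E_{n,h}$ refer to the model at $\vartheta_0+h/\sqrt n$, and let $\mathbb E$ refer to $\vartheta_0$.

*Step 2: The regressors.* Put
$$x_i=\bar X_i/\sqrt T,\qquad R_i=(\hat\theta_i-\mathbb E_n\hat\theta)/\varsigma,\qquad\delta_i=R_i-x_i .$$
Then
$$\varsigma\hat\beta=\frac{\mathbb E_n[RY]}{\|R\|_2^2},\qquad\hat u=Y-\mathbb E_nY-\varsigma\hat\beta R,\qquad\varsigma^2\hat\Omega=\frac{\|R\hat u\|_2^2}{\|R\|_2^4}.$$
At $\vartheta_0$, Property 1 gives $\|\delta\|_2\to_p0$. For the outcome in Property 2, it follows that $\hat\beta\to_p1$. Multiplying the formula for $\hat u$ by $R$ and taking norms gives
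$$\varsigma|\hat\beta|\,\|R\|_4^2\le\|R\|_4\|Y-\mathbb E_nY\|_4+\varsigma\hat\Omega^{1/2}\|R\|_2^2 .$$
Hence there is a constant $M$ such that
$$\|\delta\|_2\to_p0\quad\text{and}\quad\Pr(\varsigma^2\|\delta\|_4^4\le M)\to1. \tag{A.7}$$

These statements involve only $X$, so the same $M$ serves for every outcome. The log likelihood ratio of $X$ under $P_{n,h}$ against $P_{n,0}$ converges under $P_{n,0}$ to $N(-h^2/4,h^2/2)$. By Le Cam's first lemma these laws are contiguous, so (A.7) holds under $P_{n,h}$ for each fixed $h$.

Interpolation gives $\|\delta\|_r\to_p0$ for every $r<4$. All moments of $(x_i,Y_i)$ are bounded in $n$. Hölder's inequality therefore gives, under $P_{n,h}$,
$$\mathbb E_n[|\delta|^l\,|P(x,Y)|]\to_p0\qquad\text{for }l=1,2,3\text{ and every polynomial }P. \tag{A.8}$$

*Step 3: Coverage under local alternatives.* Fix $(\beta,q)$ and $h$, and work under $P_{n,h}$. Let $\xi_i=Y_i-m_{\vartheta_0+h/\sqrt n}(\bar X_i)$ and $\omega^2=\mathbb E[x^2\operatorname{Var}(Y\mid X)]\ge1$.

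By (A.8), $\hat\beta\to_p\beta$. Expand $\|R\hat u\|_2^2$ in powers of $\delta$. The term of degree zero converges to $\omega^2+\mathbb E[x^2q(x)^2]$. The terms of degrees one to three vanish by (A.8), and the term of degree four is $\varsigma^2\hat\beta^2\|\delta\|_4^4$. Thus
$$\varsigma^2\hat\Omega\le\Psi+o_p(1),\qquad\Psi:=\omega^2+\mathbb E[x^2q(x)^2]+\beta^2M .$$

Next, define the statistic
$$S_n=\sqrt n\Big(\frac{\mathbb E_n[R_i\,m_{\vartheta_0}(\bar X_i)]}{\|R\|_2^2}-\varsigma\beta\Big),$$
with $S_n=0$ if $\|R\|_2=0$. It is a function of $X$ whose definition does not involve $h$. Given $X$, the variable $\sqrt n\,\mathbb E_n[\delta\xi]$ has mean zero, and its variance is $o_p(1)$ by (A.8). A Taylor expansion of $m_\vartheta$, again using (A.8), gives
$$\varsigma\sqrt n(\hat\beta-\beta)=S_n+kh+\sqrt n\,\mathbb E_n[x\xi]+o_p(1),$$
where
$$k=\mathbb E[x\,\partial_\vartheta m_{\vartheta_0}]=\frac{\beta s}{\sqrt T}-\frac12\mathbb E[x^2q'(x)]=\frac{\beta s}{\sqrt T}+\frac12\mathbb E[(1-x^2)\,xq(x)].$$
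The last equality uses Gaussian integration by parts and $\mathbb E[xq(x)]=0$.

Given $X$, the variables $x_i\xi_i$ are independent and centered. Their average conditional variance tends to $\omega^2$ in probability, and their average conditional third absolute moment is $O_p(1)$. The Berry–Esseen theorem, applied conditionally on $X$, yields
$$f_n(\vartheta_0+h/\sqrt n)\le\mathbb E_{n,h}[G(S_n+kh)]+o(1), \tag{A.9}$$
where $G(d)=\Pr(|N(d,\omega^2)|\le z_{1-\tau/2}\sqrt\Psi)$.

*Step 4: Averaging over $h$.* Let $L=\sqrt n(\log\mathbb E_n[\bar X_i^2]-\vartheta_0)$. Let $\Xi$ collect the direction of the vector $(\bar X_1,\dots,\bar X_n)$ and the deviations $X_{i,j}-\bar X_i$. These determine $X$, so we may write $S_n=S_n(L,\Xi)$.

Under $P_{n,h}$ we have $L=h+\zeta_n$, where $\zeta_n$ is distributed as $\sqrt n\log(\chi_n^2/n)$ and converges in law to $N(0,2)$. The variables $\zeta_n$ and $\Xi$ are independent, and their laws do not depend on $h$. On the event $|\zeta_n|\le\sqrt A$, substitute $\ell=h+\zeta_n$ and enlarge the range of integration. This gives
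$$\int_{-A}^A\mathbb E_{n,h}G(S_n+kh)\,dh\le\int_{-A-\sqrt A}^{A+\sqrt A}\mathbb E\,G\big(S_n(\ell,\Xi)+k\ell-k\zeta_n\big)\,d\ell+2A\Pr(|\zeta_n|>\sqrt A).$$

By independence, the integrand on the right is at most $\sup_d\mathbb E\,G(d-k\zeta_n)$. Convergence of distribution functions to a continuous limit is uniform, and a centered interval maximizes normal probability. This supremum therefore converges to
$$\Pr\big(|N(0,\omega^2+2k^2)|\le z_{1-\tau/2}\sqrt\Psi\big).$$
Integrate (A.9) over $h$ by dominated convergence, use (A.6), and let $A\to\infty$. The last probability must be at least $1-\tau$, so $\omega^2+2k^2\le\Psi$. That is, for all $(\beta,q)$ in our family,
$$2\Big(\frac{\beta s}{\sqrt T}+\frac12\mathbb E[(1-x^2)\,xq(x)]\Big)^2\le\mathbb E[x^2q(x)^2]+\beta^2M. \tag{A.10}$$

*Step 5: The contradiction.* Let $\varphi$ be the standard normal density. The measure $x^2\varphi(x)\,dx$ has exponential moments, so polynomials are dense in its $L^2$ space. That space contains the odd function $(1-x^2)/x$. Hence there are odd polynomials $q^{(l)}$ with $xq^{(l)}(x)\to1-x^2$ in $L^2(\varphi)$.

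Since $\mathbb E[xq^{(l)}(x)]\to0$, we may remove the $H_1$ component of $q^{(l)}$ without changing the limit. We may also take its remaining coefficients to be rational. Passing to the limit in (A.10), with $\mathbb E[(1-x^2)^2]=2$, gives
$$2\Big(1+\frac{\beta s}{\sqrt T}\Big)^2\le2+\beta^2M$$
for every rational $\beta$. This is false for small $\beta>0$. ∎

**Proof of Proposition 3.5.** Let $\mathcal A=\{1,\dots,\lfloor\pi n\rfloor\}$, and let $\mathcal B$ contain the other units. Put $T=\operatorname{Var}(\bar X_i)$ and $\lambda=V/T$. Let $\hat\lambda$ be $\hat V/\operatorname{Var}_n(\bar X_i)$, computed on $\mathcal A$ alone. By the delta method,
$$\sqrt n(\hat\lambda/\lambda-1)\to_dN(0,\Delta),\qquad\Delta=\frac1\pi\operatorname{Var}\Big(\frac{(\bar X_i-\mu)^2-\hat s_i}{V}-\frac{(\bar X_i-\mu)^2}{T}\Big).$$
Its sample analogue $\hat\Delta\ge0$ is consistent for $\Delta$.

Let $\bar X_{\mathcal B}$ be the average of $\bar X_i$ over $\mathcal B$. For $i\in\mathcal B$, set $x_i=\bar X_i-\bar X_{\mathcal B}$, and let $S=\sum_{\mathcal B}x_i^2$. Set
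$$x_1=-x_2=d:=\Big(\frac{\hat\Delta S^2}{2n}\Big)^{1/4}=O_p(n^{1/4}),$$
and $x_i=0$ for the rest of $\mathcal A$. The rule is
$$\hat\theta_i=\bar X_{\mathcal B}+\tilde\lambda x_i,\qquad\tilde\lambda=\frac{\hat\lambda S}{S+2d^2}\to_p\lambda .$$

Let $\hat b$ be the OLS slope of $Y_i$ on $\bar X_i$ within $\mathcal B$. Its population value is $\lambda\beta$, and $\sqrt n(\hat b-\lambda\beta)\to_dN(0,\Omega_b)$, with the usual sandwich variance. Since $\sum_ix_i=0$,
$$\hat\beta=\frac{\sum_ix_iY_i}{\hat\lambda S}=\frac{\hat b}{\hat\lambda}+O_p(n^{-3/4}).$$
The statistics $\hat b$ and $\hat\lambda$ are independent. So $\sqrt n(\hat\beta-\beta)\to_dN(0,\Omega_\pi)$, with $\Omega_\pi=\Omega_b/\lambda^2+\beta^2\Delta$.

The reported variance is $\hat\Omega=n\sum_ix_i^2\hat u_i^2/(\hat\lambda S)^2$. The units in $\mathcal B$ contribute $\Omega_b/\lambda^2+o_p(1)$, because $\hat\beta\tilde\lambda\to_p\lambda\beta$. Units 1 and 2 have residuals $\mp\hat\beta\tilde\lambda d+O_p(1)$, and they contribute
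$$\frac{2nd^4\hat\beta^2\tilde\lambda^2}{(\hat\lambda S)^2}+o_p(1)\to_p\beta^2\Delta .$$
Hence $\hat\Omega\to_p\Omega_\pi$.

To check positivity, suppose $\Omega_b=0$. Then $\bar X_i(Y_i-\alpha-\lambda\beta\bar X_i)=0$ almost surely. If $\beta=0$ or the noise is identically zero, averaging over the noise gives $\theta_iu_i=0$, contrary to $\Omega>0$. Otherwise, $\bar X_i$ takes at most two values given $(\theta_i,u_i,F_i,J_i)$. This is impossible when $\sigma_i>0$ and $J_i\ge3$.

In the normal model, $\lambda=w$. The units in $\mathcal B\cup\{1,2\}$ contribute $o_p(1)$ to $\mathbb E_n[(\hat\theta_i-w\bar X_i)^2]$. The others contribute $\pi w^2T+o_p(1)$, and $wT=V$. ∎

## Supplemental Appendix

## B Lemmas and Proofs

We keep the notation of Appendix A, including $\mu=0$.

**Lemma B.1.** *Suppose Assumption 3.1 holds.*

*(i) $\bar X=O_p(n^{-1/2})$ and $\hat V-V=O_p(n^{-1/2})$.*

*(ii) $\mathbb E\Gamma^2$ and $\mathbb E\Gamma_{-1}^2$ are bounded in $n$. If $\mathbb E[J^{-1}]\to0$, they tend to zero, as does $\mathbb E[\sigma^2/J]$.*

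*(iii) If $\|\hat\theta-\theta\|_4\to_p0$, then $\operatorname{Var}_n(\hat\theta)\to_pV$ and $\hat\Omega\to_p\Omega$.*

**Proof.** Given $(\theta,u,F,J)$, the variables $\bar\epsilon$ and $U$ have mean zero, with variances $\sigma^2/J$ and $2\sigma^4/\{J(J-1)\}$. The conditional mean of $\hat s$ is $\sigma^2/J$. Part (i) follows from Chebyshev's inequality and the identity
$$\hat V=\mathbb E_n[\theta^2+2\theta\bar\epsilon+U]-\bar X^2+n^{-1}\mathbb E_n\hat s .$$

For (ii), we have
$$\mathbb E\Gamma^2\le C\,\mathbb E[\rho^2W^4+W^2\sigma^2/J+\sigma^4/J^2].$$
The variables $W^4$, $W^2\sigma^2$ and $\sigma^4$ have fixed integrable laws, and their multipliers lie in $[0,1]$. If $\mathbb E[J^{-1}]\to0$, uniform integrability shows that the last two terms vanish. In particular $\mathbb E\hat s=\mathbb E[\sigma^2/J]\to0$. Then $\rho\to_p0$, and the first term vanishes as well. The same argument applies with $J-1\ge2$ measurements.

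For (iii), the hypothesis implies $\operatorname{Var}_n(\hat\theta)\to_pV$ and consistency of both OLS coefficients. Hence $\|\hat u-u\|_4\to_p0$. Hölder's inequality gives $\|(\hat\theta-\mathbb E_n\hat\theta)\hat u-\theta u\|_2\to_p0$, and the law of large numbers completes the proof. ∎

**Lemma B.2.** *Suppose Assumptions 3.1 and 3.2.2 hold. Let $b_n(t)=\mathbb E[\exp(-t\hat s)\epsilon_1\epsilon_2]$ for $t>0$.*

*(i) For each polynomial $P$, $|\mathbb E[P(c)\bar\epsilon\mid F,J]|\le C\sigma^3/J^2$.*

*(ii) $b_n(t)\ge0$.*

*(iii) $|b_n(t)-2ta_n|\le C(t^{3/2}\sqrt{a_nr_n}+t^2r_n)$, where $C$ depends only on $K$.*

**Proof.** We condition on $(F,J)$ until the last step. For $x\in\mathbb R^J$, let $y_j=x_j-\bar x$ and $s(x)=\sum_jy_j^2/\{J(J-1)\}$. Then $\hat s=s(\epsilon)$, and
$$\partial_1s=\frac{2y_1}{J(J-1)},\qquad\partial_1\partial_2s=-\frac{2}{J^2(J-1)} .$$
Let $\xi_1,\xi_2$ be uniform on $[0,1]$, independent of each other and of the noise.

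(i) Let $f=P(V/(V+s))$. Exchangeability and $\mathbb E\epsilon_1=0$ give
$$\mathbb E[f(\epsilon)\bar\epsilon]=\mathbb E[f(\epsilon)\epsilon_1]=\mathbb E[\epsilon_1^2\,\partial_1f(\xi_1\epsilon_1,\epsilon_2,\dots,\epsilon_J)].$$
The derivative is at most $CJ^{-2}(|\epsilon_1|+|J^{-1}\sum_{j\ge2}\epsilon_j|)$ in absolute value. Assumption 3.2.2 gives the bound.

(ii) Put $\gamma=t/\{J(J-1)\}$. Since $\sum_j(\epsilon_j-m)^2=\sum_j(\epsilon_j-\bar\epsilon)^2+J(m-\bar\epsilon)^2$,
$$\exp(-t\hat s)=\sqrt{\gamma J/\pi}\int_{\mathbb R}\prod_je^{-\gamma(\epsilon_j-m)^2}\,dm .$$
Fubini's theorem and independence give
$$\mathbb E[\exp(-t\hat s)\epsilon_1\epsilon_2]=\sqrt{\gamma J/\pi}\int_{\mathbb R}\big(\mathbb E[\epsilon_1e^{-\gamma(\epsilon_1-m)^2}]\big)^2\big(\mathbb E\,e^{-\gamma(\epsilon_1-m)^2}\big)^{J-2}dm\ge0 .$$

(iii) Now let $f=\exp(-ts)$. Setting either of the first two arguments of $f$ to zero makes $\mathbb E[f\epsilon_1\epsilon_2]$ vanish. We may therefore replace $f$ by its mixed difference in those arguments. This yields
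$$\mathbb E[f(\epsilon)\epsilon_1\epsilon_2]=\mathbb E[\epsilon_1^2\epsilon_2^2\,\partial_1\partial_2f(x)]=\mathbb E\Big[\epsilon_1^2\epsilon_2^2f(x)\Big\{\frac{2t}{J^2(J-1)}+\frac{4t^2y_1y_2}{J^2(J-1)^2}\Big\}\Big],$$
where $x=(\xi_1\epsilon_1,\xi_2\epsilon_2,\epsilon_3,\dots,\epsilon_J)$.

For the first term, use $1-f\le\sqrt{ts}$ and
$$\sqrt{J(J-1)s(x)}\le|\epsilon_1|+|\epsilon_2|+\Big(\sum_{j\ge3}\epsilon_j^2\Big)^{1/2}.$$
These give $\mathbb E[\epsilon_1^2\epsilon_2^2(1-f(x))]\le C\sigma^5\sqrt{t/J}$.

For the second term, let $p_l=|\epsilon_l|+|J^{-1}\sum_{j\ge3}\epsilon_j|$ for $l=1,2$. Then $|y_1|\le p_1+|\epsilon_2|/J$ and $|y_2|\le p_2+|\epsilon_1|/J$. Considering separately the cases $|y_1|\le p_1$ and $|y_1|>p_1$ shows that
$$|y_1y_2|\le p_1p_2+\frac{|y_1\epsilon_1|+|y_2\epsilon_2|}{J}.$$
Since $f|y_l|/J\le f\sqrt s\le t^{-1/2}$, we obtain $f|y_1y_2|\le p_1p_2+t^{-1/2}(|\epsilon_1|+|\epsilon_2|)$. Hence
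$$\mathbb E[\epsilon_1^2\epsilon_2^2f(x)|y_1y_2|]\le C(\sigma^6+t^{-1/2}\sigma^5).$$

Combining the two bounds,
$$\Big|\mathbb E[f(\epsilon)\epsilon_1\epsilon_2]-\frac{2t\sigma^4}{J^2(J-1)}\Big|\le C\Big(\frac{t^{3/2}\sigma^5}{J^{7/2}}+\frac{t^2\sigma^6}{J^4}\Big).$$
Average over $(F,J)$. Cauchy–Schwarz gives $\mathbb E[\sigma^5J^{-7/2}]\le\sqrt{a_nr_n}$, which proves (iii). ∎
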